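# Normalisation and Type Inference for the Light Modality: Short Proofs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Severi's lambda calculus with a silent delay modality has two main properties: its typable programs normalise, and their types can be inferred. We give short, self-contained proofs of both. Normalisation follows from one lemma once types are interpreted by the evaluation contexts that test them. For inference, we split each type into its leading delays and the remainder. Ordinary unification handles the remainders, and the numbers of delays satisfy a linear system that can be written down directly. The proof also shows that typability is decidable in polynomial time, improving the earlier NP bound.

## 1. Introduction

Nakano's modality $\bullet$ makes recursion safe by marking the data that a program may only use later [12]. In Severi's calculus $\lambda^\bullet_\to$ [15, 16], this modality occurs in types but leaves no trace in programs. The main result of [16] has two parts.

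- **Normalisation** [16, Theorem 3.13]. An expression with a type other than $\bullet^\infty=\bullet\bullet\bullet\cdots$ has a weak head normal form.
- **Type inference** [16, Theorems 6.16 and 6.17]. One can compute finitely many type schemes, with linear constraints on the numbers of delays, which describe all the types of a closed expression.

The obstacle to inference is an equation such as
$$\bullet^N X=\bullet^M Y .$$
To solve it by substitution, one must know whether $N\le M$. The algorithm of [16] explores both possibilities, so arithmetic and unification are interleaved throughout its correctness proof.

We never make this choice. Unless both sides are $\bullet^\infty$, the equation says two independent things. First, $X$ and $Y$ agree after their leading delays are removed. Second, $N+D_X=M+D_Y$, where $D_X$ and $D_Y$ count those delays. The first condition is ordinary unification and the second is a linear equation.

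### 1.1 Outline

Section 2 recalls the calculus. Section 3 proves normalisation. Section 4 gives the inference algorithm and proves it sound and complete. Section 5 credits the techniques we use, and Section 6 concludes.

### 1.2 Contribution

The only earlier proofs we know for this calculus are those of [15, 16]. We simplify them as follows.

1. Normalisation uses a single lemma. We need no rank function, no separate clauses for expressions stuck on a variable, and no closure lemmas for the interpretation beyond monotonicity.
2. Constraints are read off the original typing rules. No inversion lemma, delay lemma or second type system is needed.
3. Unification has one rule, which neither branches nor does arithmetic. It replaces a recursive procedure with nine cases, a record of visited equations and a separate analysis of guardedness.

The argument also gives two stronger conclusions. Typability is decidable in polynomial time, and one scheme covers all the $\bullet^\infty$-free types of an expression.

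No result of [15, 16] is used. The only external result behind the main theorems is that rational linear programming is decidable.

## 2. The Calculus with a Silent Delay

All the notions in this section come from [16].

### 2.1 Syntax

Expressions and constants are given by
$$e::=x\mid k\mid \lambda x.e\mid e\,e,\qquad k::=\mathsf{pair}\mid\mathsf{fst}\mid\mathsf{snd}\mid\mathsf 0\mid\mathsf{succ}.$$

**Definition 2.1 (Types).** A *type* is a possibly infinite tree built from type variables $X$, $\mathsf{Nat}$, $\times$, $\to$ and the unary constructor $\bullet$, which is

1. *regular*: it has finitely many distinct subtrees; and
2. *guarded*: each infinite path meets $\bullet$ infinitely often.

Types are equal when they are equal as trees. We write $\bullet^n t$ for $t$ under $n$ delays, and $\bullet^\infty$ for the type with $\bullet^\infty=\bullet\,\bullet^\infty$. Substituting types for the variables of a type gives a type.

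A type is *$\bullet^\infty$-free* if $\bullet^\infty$ is not one of its subtrees. It is *tail finite* if, in addition, no subtree is an infinite chain $\bullet^{n_1}(t_1\to\bullet^{n_2}(t_2\to\cdots))$ with all $n_i\ge0$.

### 2.2 Operational Semantics

Evaluation contexts are
$$E::=[\,]\mid E\,e\mid\mathsf{fst}\,E\mid\mathsf{snd}\,E\mid\mathsf{succ}\,E.$$
They are closed under composition. Reduction is defined by
$$E[(\lambda x.e)f]\longrightarrow E[e[f/x]],\qquad E[\mathsf{fst}(\mathsf{pair}\,f\,g)]\longrightarrow E[f],\qquad E[\mathsf{snd}(\mathsf{pair}\,f\,g)]\longrightarrow E[g].$$
An irreducible expression is a (weak head) *normal form*. An expression *normalises* if it reduces to a normal form in zero or more steps.

Constants, abstractions, $\mathsf{pair}\,f$, $\mathsf{pair}\,f\,g$ and $\mathsf{succ}^n\,\mathsf 0$ are normal forms. So is $E[x]$, by induction on $E$, since it is never a constant, an abstraction or an application of $\mathsf{pair}$.

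### 2.3 Type System

For all types $t,s$, each constant $k$ has the type $\kappa_k(t,s)$ listed here:
$$\mathsf{pair}:t\to s\to t\times s,\quad \mathsf{fst}:t\times s\to t,\quad \mathsf{snd}:t\times s\to s,\quad \mathsf 0:\mathsf{Nat},\quad \mathsf{succ}:\mathsf{Nat}\to\mathsf{Nat}.$$
The typing rules are
$$\frac{x:t\in\Gamma}{\Gamma\vdash x:t}\,(\mathrm{ax})\qquad \frac{}{\Gamma\vdash k:\kappa_k(t,s)}\,(\mathrm{const})\qquad \frac{\Gamma\vdash e:t}{\Gamma\vdash e:\bullet t}\,(\bullet\mathrm I)$$

$$\frac{\Gamma,x:\bullet^n t\vdash e:\bullet^n s}{\Gamma\vdash\lambda x.e:\bullet^n(t\to s)}\,({\to}\mathrm I)\qquad \frac{\Gamma\vdash e_1:\bullet^n(t\to s)\quad\ \Gamma\vdash e_2:\bullet^n t}{\Gamma\vdash e_1e_2:\bullet^n s}\,({\to}\mathrm E).$$

## 3. Normalisation of Typable Expressions

This section interprets a type by the contexts in which its inhabitants may be placed within a given amount of time.

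**Definition 3.1 (Tests).** For $i\in\mathbb Z$ and a type $t$, we define a set $\mathrm{Test}_i(t)$ of evaluation contexts together with the set
$$|t|_i=\{e\mid E[e]\text{ normalises for every }E\in\mathrm{Test}_i(t)\}.$$
If $i<0$, then $\mathrm{Test}_i(t)=\emptyset$. If $i\ge0$, then
$$\begin{aligned}
\mathrm{Test}_i(X)&=\{[\,]\},\\
\mathrm{Test}_i(\mathsf{Nat})&=\{\mathsf{succ}^n[\,]\mid n\ge0\},\\
\mathrm{Test}_i(\bullet t)&=\mathrm{Test}_{i-1}(t),\\
\mathrm{Test}_i(t\times s)&=\{[\,]\}\cup\{E[\mathsf{fst}\,[\,]]\mid E\in\mathrm{Test}_i(t)\}\cup\{E[\mathsf{snd}\,[\,]]\mid E\in\mathrm{Test}_i(s)\},\\
\mathrm{Test}_i(t\to s)&=\{[\,]\}\cup\{E[[\,]\,f]\mid j\le i,\ f\in|t|_j,\ E\in\mathrm{Test}_j(s)\}.
\end{aligned}$$

Each recursive call passes to an immediate subtree. The index never rises, and it falls at each $\bullet$. The recursion is therefore well founded, by guardedness. Induction along it gives $\mathrm{Test}_{i-1}(t)\subseteq\mathrm{Test}_i(t)$. Hence, for all integers $j\le i$,
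$$|t|_i\subseteq|t|_j,\qquad \mathrm{Test}_i(\bullet^n t)=\mathrm{Test}_{i-n}(t),\qquad |{\bullet^n t}|_i=|t|_{i-n}.\tag{3.1}$$

**Lemma 3.2 (Typable Expressions Pass Their Tests).** Let $\Gamma\vdash e:t$ and $i\in\mathbb Z$. If $\rho$ is a substitution with $\rho(x)\in|s|_i$ for all $x:s\in\Gamma$, then $\rho(e)\in|t|_i$.

*Proof.* We use induction on the derivation, for all $i$ and $\rho$, with the notation of Section 2.3.

**Rule (ax).** This is the hypothesis on $\rho$.

**Rule ($\bullet$I).** By (3.1), $|t|_i\subseteq|t|_{i-1}=|{\bullet t}|_i$.

**Rule ($\to$E).** Let $E\in\mathrm{Test}_{i-n}(s)$. By induction $\rho(e_2)\in|t|_{i-n}$, so $E[[\,]\,\rho(e_2)]\in\mathrm{Test}_{i-n}(t\to s)$. By induction also $\rho(e_1)\in|t\to s|_{i-n}$. Thus $E[\rho(e_1e_2)]$ normalises.

**Rule ($\to$I).** The test $[\,]$ gives an abstraction, which is normal. Any other test is $E[[\,]\,f]$ with $f\in|t|_j$, $E\in\mathrm{Test}_j(s)$ and $j+n\le i$. By (3.1), the substitution $\rho'=\rho[x\mapsto f]$ satisfies the hypothesis for $\Gamma,x:\bullet^n t$ at index $j+n$. By induction $\rho'(e)\in|s|_j$. So $E[\rho'(e)]$ normalises, and it is a reduct of $E[\rho(\lambda x.e)\,f]$.

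**Rule (const).** Every constant passes the test $[\,]$, and $\mathsf 0$ passes every test $\mathsf{succ}^n[\,]$.

Let $k$ be $\mathsf{fst}$, $\mathsf{snd}$ or $\mathsf{succ}$, with type $t_1\to t_2$. Its remaining tests are $E[[\,]\,f]$ with $f\in|t_1|_j$ and $E\in\mathrm{Test}_j(t_2)$. By definition $E[k\,[\,]]\in\mathrm{Test}_j(t_1)$, so $E[k\,f]$ normalises.

The remaining tests of $\mathsf{pair}$ give the normal forms $\mathsf{pair}\,f$ and $\mathsf{pair}\,f\,g$, or one of
$$E[\mathsf{fst}(\mathsf{pair}\,f\,g)]\ \text{ with }E\in\mathrm{Test}_l(t),\qquad E[\mathsf{snd}(\mathsf{pair}\,f\,g)]\ \text{ with }E\in\mathrm{Test}_l(s).$$
Here $l\le j$, $f\in|t|_j\subseteq|t|_l$ and $g\in|s|_l$. These expressions reduce to $E[f]$ and $E[g]$ respectively, which normalise. ∎

**Theorem 3.3 (Normalisation).** If $\Gamma\vdash e:t$ and $t\ne\bullet^\infty$, then $e$ normalises.

*Proof.* Variables pass all tests, because $E[x]$ is normal. Lemma 3.2 with the identity substitution gives $e\in|t|_i$ for all $i$. If $t$ begins with exactly $n$ delays, then $[\,]\in\mathrm{Test}_n(t)$. ∎

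## 4. Type Inference

This section turns typing into a system of equations and describes all the solutions of that system.

### 4.1 Meta-types

A *meta-type* $T$ is a finite rooted graph whose leaves are type variables, $\mathsf{Nat}$ or $\bullet^\infty$. Its other nodes are $\times$, $\to$ or $\bullet^N$, where $N$ is an integer variable. Every cycle must pass through $\times$ or $\to$.

Throughout, $\theta$ assigns natural numbers to integer variables, and $\tau$ substitutes types for type variables. We write $\theta(T)$ for the regular tree obtained by evaluating the exponents and unfolding the graph.

A *scheme* is a pair $\langle T,\mathcal E\rangle$, where $\mathcal E$ is a finite set of linear equations and inequalities. Its *instances* are the trees $\tau\theta(T)$ with $\theta\models\mathcal E$. As in the output of the algorithm of [16], it is the task of $\mathcal E$ to ensure guardedness.

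That algorithm is applied with four properties of types. Each can be read on a meta-type by a graph search.

| Property $p$ of a type | Reading of $p$ on a meta-type |
|---|---|
| true | true |
| different from $\bullet^\infty$ | no leaf $\bullet^\infty$ is reached from the root by delays alone |
| $\bullet^\infty$-free | no leaf $\bullet^\infty$ is reachable |
| tail finite | no leaf $\bullet^\infty$ is reachable, nor any cycle made only of delay edges and codomain edges |

Every cycle contains a binary node, so an infinite run of delays in $\theta(T)$ can only come from a leaf $\bullet^\infty$. An infinite chain of arrows in $\theta(T)$ corresponds to a cycle as in the last row. Both patterns survive substitution. Thus, whenever $\theta(T)$ is a type,
$$p(\tau\theta(T))\ \Longrightarrow\ p(\theta(T))\ \Longleftrightarrow\ p(T).\tag{4.1}$$

### 4.2 Constraint Generation

Let $e$ be closed, with distinct bound variables. Take an *unknown* $w_x$ for each bound variable $x$, and an unknown $u_f$ for each occurrence $f$ of a subexpression. The system $\mathcal C(e)$ contains the following equations for each $f$. The unknowns $a,b$ and the integer variables $M,N$ are fresh for each occurrence.

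| $f$ | Equations |
|---|---|
| $x$ | $u_f=\bullet^M w_x$ |
| $k$ | $u_f=\bullet^M\kappa_k(a,b)$ |
| $\lambda x.g$ | $u_f=\bullet^M\bullet^N(a\to b),\quad w_x=\bullet^N a,\quad u_g=\bullet^N b$ |
| $g\,h$ | $u_f=\bullet^M\bullet^N b,\quad u_g=\bullet^N(a\to b),\quad u_h=\bullet^N a$ |

A *solution* $\sigma$ assigns types to the unknowns and natural numbers to the integer variables so that all the equations hold.

**Lemma 4.1 (Solutions Are Derivations).** We have $\vdash e:t$ if and only if $\mathcal C(e)$ has a solution with $\sigma(u_e)=t$.

*Proof.* A derivation treats each occurrence $f$ by the one rule matching its form, followed by some number of uses of ($\bullet$I). Let $M$ record that number, and let $N,a,b$ record the parameters $n,t,s$ of the rule. Let $u_f$ record the resulting type and $w_x$ the type declared for $x$. The equations state exactly that these rule instances fit together. ∎

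We name the proper subterms of the right-hand sides by fresh unknowns. The system keeps a size linear in that of $e$, and each equation takes one of two forms:

- a *delay equation* $u=\bullet^L v$, where $L$ is an integer variable or a numeral;
- a *constructor equation* $u=c(v_1,\dots,v_r)$, where $c$ is $\mathsf{Nat}$, $\times$ or $\to$.

The next subsection applies to any finite system of this kind. For use in Section 4.6, we also allow $c$ to be a type variable, treated as a constructor with $r=0$.

### 4.3 Unification

Every type $t\ne\bullet^\infty$ is uniquely $\bullet^d h$, where $h$ does not begin with $\bullet$. We call $d$ the *delay* and $h$ the *core* of $t$. By convention, $\bullet^\infty$ has delay $0$ and core $\bullet^\infty$. In every case, $t$ and $\bullet^n t$ have the same core.

Join $u$ and $v$ whenever the system contains an equation $u=\bullet^L v$. Call the connected components *classes*, and write $[u]$ for the class of $u$. Under any solution, all the unknowns of a class have the same core.

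**Definition 4.2 (Saturation).** To *saturate* a system, apply the following rule until it fails or adds nothing new.

> Suppose the system contains $u=c(v_1,\dots,v_r)$ and $u'=c'(v'_1,\dots,v'_{r'})$ with $[u]=[u']$. If $c\ne c'$, fail. Otherwise add $v_i=\bullet^0v'_i$ for $1\le i\le r$.

**Lemma 4.3 (Correctness of Saturation).** Saturation terminates in polynomial time. If it fails, the system has no solution. Otherwise it leaves the solutions unchanged.

*Proof.* With $n$ unknowns, at most $n^2$ equations can be added. If $\sigma$ is a solution and the rule applies, then $\sigma(u)$ and $\sigma(u')$ have the same core. Each is its own core, so they are equal. Hence $c=c'$ and $\sigma(v_i)=\sigma(v'_i)$ for all $i$. ∎

Let $\mathcal C$ be saturated, with $m$ classes. A class is *rigid* if it contains the left-hand side of a constructor equation, and *free* otherwise. Choose one such equation for each rigid class.

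Let $Z$ be a set of free classes, to be thought of as those with value $\bullet^\infty$. Take fresh type variables $X_K$ and fresh integer variables $D_u$ and $R_K$, where $u$ ranges over unknowns and $K$ over classes. Define meta-types by
$$T^Z_u=\bullet^{D_u}H^Z_{[u]},\qquad
H^Z_K=\begin{cases}
c(T^Z_{v_1},\dots,T^Z_{v_r})&\text{if the chosen equation of $K$ is }u'=c(v_1,\dots,v_r),\\
\bullet^\infty&\text{if }K\in Z,\\
X_K&\text{if $K$ is free and }K\notin Z.
\end{cases}$$
Let $\mathcal E_Z$ consist of the constraints
$$\begin{array}{lll}
(\mathrm D)& D_u=L+D_v&\text{for each }u=\bullet^Lv\text{ in }\mathcal C\text{ with }[u]\notin Z,\\[2pt]
(\mathrm C)& D_u=0&\text{for each }u=c(v_1,\dots,v_r)\text{ in }\mathcal C,\\[2pt]
(\mathrm G)& R_{[v_i]}<R_{[u]}+m\,D_{v_i}&\text{for each }u=c(v_1,\dots,v_r)\text{ in }\mathcal C\text{ and }1\le i\le r.
\end{array}$$
Constraint (G) expresses guardedness: the number $R$ must fall along every step that crosses no delay.

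**Theorem 4.4 (Solutions of a Saturated System).** The solutions of $\mathcal C$ are exactly the assignments
$$\sigma(u)=\tau\theta(T^Z_u),\qquad\sigma(N)=\theta(N),$$
where $Z$ is a set of free classes, $\theta\models\mathcal E_Z$, and $\tau$ substitutes types for the variables $X_K$.

*Proof.* **Every such assignment is a solution.** The tree $\theta(T^Z_u)$ is regular. Suppose it has an infinite path with only finitely many delays. That path never enters a leaf $\bullet^\infty$. From some point on, each of its steps therefore goes from a rigid class to a class $[v]$ with $\theta(D_v)=0$. By (G), the natural number $\theta(R_K)$ falls at every such step, which is impossible. Hence $\theta(T^Z_u)$ is a type, and so is $\sigma(u)$.

Consider a delay equation $u=\bullet^Lv$, so that $[u]=[v]$. If this class is in $Z$, both sides are $\bullet^\infty$. Otherwise the equation follows from (D).

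Consider a constructor equation $u=c(v_1,\dots,v_r)$. By saturation, the chosen equation of $[u]$ has the form $u'=c(v'_1,\dots,v'_r)$, and $\mathcal C$ contains each $v_i=\bullet^0v'_i$. Using (C) and then these delay equations,
$$\sigma(u)=c(\sigma(v'_1),\dots,\sigma(v'_r))=c(\sigma(v_1),\dots,\sigma(v_r)).$$

**Every solution has this form.** Let $\sigma$ be a solution, and let $h_K$ be the common core of the class $K$. Put $Z=\{K\mid h_K=\bullet^\infty\}$. These classes are free, since the core of a rigid class begins with its constructor. Put $\tau(X_K)=h_K$. Let $\theta$ agree with $\sigma$ on the integer variables of $\mathcal C$, and let $\theta(D_u)$ be the delay of $\sigma(u)$. Then (D) and (C) hold, and
$$\sigma(u)=\bullet^{\theta(D_u)}h_{[u]}\quad\text{for every }u.\tag{4.2}$$

For each equation $u=c(v_1,\dots,v_r)$ and each $i$ with $\theta(D_{v_i})=0$, draw an edge from $[u]$ to $[v_i]$. Along such an edge, $h_{[v_i]}$ is an immediate subtree of $h_{[u]}$. A cycle would thus give an infinite path without delays in a type, so the graph is acyclic.

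Let $\theta(R_K)$ be the number of edges in a longest path from $K$. This number is less than $m$, which gives (G) when $\theta(D_{v_i})\ge1$. It falls along each edge, which gives (G) when $\theta(D_{v_i})=0$. Thus $\theta\models\mathcal E_Z$.

By (4.2), it remains to show that $h_K=\tau\theta(H^Z_K)$. For free $K$ this holds by definition. For rigid $K$, both families of trees satisfy
$$y_K=c\bigl(\bullet^{\theta(D_{v_1})}y_{[v_1]},\dots,\bullet^{\theta(D_{v_r})}y_{[v_r]}\bigr),$$
where $c(v_1,\dots,v_r)$ is the right-hand side of the chosen equation of $K$. By induction on $n$, the two families agree up to every depth $n$. They are therefore equal. ∎

### 4.4 The Inference Algorithm

Let $e$ be closed and let $p$ be a decidable property of meta-types.

> **Algorithm** $\mathsf{infer}(p,e)$
>
> 1. Saturate $\mathcal C(e)$. If this fails, return $\emptyset$.
> 2. Return the schemes $\langle T^Z_{u_e},\mathcal E_Z\rangle$, for all sets $Z$ of free classes such that $p(T^Z_{u_e})$ holds and $\mathcal E_Z$ has a solution in $\mathbb N$.

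The last test is effective. The only numeral in the saturated system is $0$, so the constraints of $\mathcal E_Z$ have no constant terms. Multiplying a nonnegative rational solution by a common denominator therefore gives a solution in $\mathbb N$. So we may replace each $A<B$ by $A+1\le B$ and ask for a nonnegative rational solution. Whether a finite system of non-strict linear inequalities with integer coefficients has a rational solution is decidable, and in polynomial time [8].

**Theorem 4.5 (Soundness and Completeness of Type Inference).** The algorithm terminates and returns a finite set of schemes with the following properties.

1. *Soundness.* If $\langle T,\mathcal E\rangle\in\mathsf{infer}(p,e)$, then $p(T)$ holds and $\mathcal E$ has a solution. Every instance $t$ of the scheme is a type with $\vdash e:t$. If $p$ is one of the four properties of Section 4.1, then $\theta(T)$ satisfies $p$ for every $\theta\models\mathcal E$.
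2. *Completeness.* If $\vdash e:t$, then $t$ is an instance of a scheme in $\mathsf{infer}(\mathrm{true},e)$. The same scheme belongs to $\mathsf{infer}(p,e)$ for each of the four properties $p$ that $t$ satisfies.

*Proof.* Saturation terminates, and there are finitely many sets $Z$. If saturation fails, $e$ has no type, by Lemmas 4.1 and 4.3. Otherwise, by these lemmas and Theorem 4.4, the types of $e$ are exactly the instances of the schemes $\langle T^Z_{u_e},\mathcal E_Z\rangle$. The remaining claims follow from the tests in step 2 and from (4.1). ∎

### 4.5 Examples

Consider $\lambda x.xx$. Its system has three classes: that of the whole expression, that of $x$, and the free class of $xx$. Take $Z=\emptyset$ and eliminate the integer variables that do not occur in the meta-type. The scheme becomes
$$\bullet^A(\bullet^BH\to\bullet^CX),\qquad H=\bullet^PH\to\bullet^QX,\qquad P\ge1,\quad C\ge B+Q .$$
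The other choice of $Z$ gives no further instances. The algorithm of [16] returns two schemes for this expression.

Now consider $\Omega=(\lambda x.xx)(\lambda x.xx)$. One instance of the scheme above is the type $h=\bullet h\to\bullet^\infty$, so $\vdash\Omega:\bullet^\infty$. By Theorem 3.3, $\Omega$ has no other type. This shows why nonempty sets $Z$ are needed.

**Remark 4.6.** As printed, items (3) and (4) of [16, Theorem 6.16] assume that the Lévy–Longo or Böhm tree of $e$ contains no $\bot$. In Theorem 4.5(2) we place the hypothesis on the type, as item (2) of that theorem does.

This reading is forced. The expression $\lambda f.(\lambda y.\mathsf 0)(f\,\Omega)$ has type $(\bullet^\infty\to\mathsf{Nat})\to\mathsf{Nat}$, and both of its trees are $\lambda f.\mathsf 0$. In every derivation $\Omega$ has type $\bullet^\infty$, so the core of the type of $f$ has the form $\bullet^\infty\to s$. No sound algorithm can return a $\bullet^\infty$-free scheme for this expression.

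### 4.6 Typability and Type Checking

To decide typability, one choice of $Z$ is enough.

**Corollary 4.7 (Polynomial Time and Principal Schemes).** Let $p$ be one of the four properties of Section 4.1.

1. Whether a closed expression $e$ has a type satisfying $p$ is decidable in polynomial time.
2. Suppose it has one, and $p$ is "$\bullet^\infty$-free" or "tail finite". Then one can compute in polynomial time a single scheme whose instances are types of $e$ and include all its types satisfying $p$.

*Proof.* We may assume that saturation succeeds. Let $F$ be empty for the first property and $\{[u_e]\}$ for the second. For the last two, let $F$ consist of the classes $K$ such that $H^Z_K$ is reachable from $T^Z_{u_e}$. This set does not depend on $Z$. Let $Z^*$ be the set of free classes outside $F$.

If $p(T^Z_{u_e})$ holds, then $Z$ avoids $F$, so $Z\subseteq Z^*$. It follows that $\mathcal E_{Z^*}\subseteq\mathcal E_Z$. Moreover $p(T^{Z^*}_{u_e})$ holds. For the second property this is because $[u_e]\notin Z^*$, and for the last two it is because $T^{Z^*}_{u_e}=T^Z_{u_e}$.

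Thus $\mathsf{infer}(p,e)$ is nonempty exactly when it contains the scheme for $Z^*$. For the last two properties, that scheme has every instance that the others have. It can be built and tested in polynomial time. ∎

To check $\vdash e:t$ for a given type $t$, add to $\mathcal C(e)$ one unknown for each node of a finite graph for $t$, with the equation describing that node. Add also $u_e=\bullet^0v$, where $v$ names the root. By Lemmas 4.1 and 4.3 and Theorem 4.4, the judgement holds exactly when saturation succeeds and $\mathcal E_Z$ is solvable in $\mathbb N$, with $Z$ the set of all free classes. The numeral $1$ may now occur, so this last test uses integer linear programming.

## 5. Related Work

The calculus and the statements of Theorems 3.3 and 4.5 are Severi's [15, 16]. So is the idea of describing its types by meta-types and integer constraints. Her inference algorithm is exponential, and she observes that typability is in NP. Our algorithm may also list exponentially many schemes, but Corollary 4.7 avoids the enumeration for typability and for $\bullet^\infty$-free types. Rowe [14] gave an earlier inference algorithm for Nakano's system, which is sound but incomplete. Pottier [13] uses Nakano's types as kinds.

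Interpreting $\bullet$ by a shift of index goes back to Nakano [12] and is also the method of [16]. Defining reducibility by tests is the orthogonality technique of Girard [6], Krivine [9], and Lindley and Stark [10]; see [5] for an exposition. Benton and Hur [2] combine it with step indices. Section 3 applies these known ideas to $\lambda^\bullet_\to$. Recently, Cerda and Dal Lago [3] have used reducibility to prove productivity for a different calculus, in which delays are tropical grades.

Saturation is Huet's unification of rational trees [7], applied to cores. Separating the shape of a type from linear constraints on its modalities is familiar from elementary affine logic, in the work of Coppola and Martini [4] and of Baillot and Terui [1]. The scaling of rational solutions comes from [1]. In that setting the underlying types are finite. Here we must also account for guardedness and for $\bullet^\infty$, which is the role of (G) and of $Z$. The inequalities (G) adapt the device of Miller, Tucker and Zemlin [11] for excluding cycles in an integer program.

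## 6. Conclusions and Future Work

Both main properties of $\lambda^\bullet_\to$ follow directly from its typing rules. Guardedness makes the definition of tests well founded, and it becomes a family of linear inequalities once cores have been unified.

The inference argument depends on the fact that ($\bullet$I) preserves cores. Nakano's subtyping also changes delays inside a type, so it does not preserve cores. Extending the method to his system would need a further idea.
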